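\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\subset}{\subseteq}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\En}{\mathcal E}
\newcommand{\Olg}{\mathscr O}
\newcommand{\im}{\mathrm i}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Cay}{\mathrm{Cay}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ind}{Ind}
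\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Classifying the twists of quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Twisting a Cayley graph of a finite abelian group by a bicharacter is known to give a quantum isomorphic quantum graph. We extend this construction and prove a converse. Any quantum graph can be twisted by a torus and a finite group of its automorphisms simultaneously. If the graph has no quantum symmetry, this produces its entire quantum isomorphism class, and we decide when two twists are isomorphic. In particular, we classify all quantum graphs that are quantum isomorphic to the hypercube $Q_n$. There are five for $n=3$ and continuum many for $n\ge4$. The proof rests on a classification of the unitary dual 2-cocycles on an arbitrary compact Lie group. Its main step shows that such a cocycle can be nondegenerate only if the identity component of the group is abelian.
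\end{abstract}

\maketitle

\section*{Introduction}

Quantum graphs go back to Weaver \cite{Wea12}. Their quantum isomorphisms were studied by Musto, Reutter and Verdon \cite{MRV18,MRV19} and related to monoidal equivalences of quantum groups in \cite{BCE+20}. The starting point of this article is the main theorem of Gromada \cite[Theorem~5.11]{Gro22}. It says that a bicharacter on a finite abelian group $\Gamma$ turns a Cayley graph $\Cay(\Gamma,S)$ into a quantum graph quantum isomorphic to it, and that the quantum automorphism group undergoes a 2-cocycle twist. For the hypercube $Q_n$, the result is the anticommutative hypercube $\breve Q_n$, whose quantum automorphism group is the ordinary orthogonal group $O_n$.

More general constructions of this kind are available. In \cite{MRV19}, one twists by a finite group of central type, which may be non-abelian. Sch\"afer and Tobolski \cite{ST26} obtain quantum isomorphic pairs from crossed products by finite abelian groups. The graphs that can be reached from a given one by a \emph{finite-dimensional} quantum isomorphism are described in terms of Frobenius algebras in \cite{MRV19,Ver22}. None of this determines the whole quantum isomorphism class of a graph such as $Q_n$.

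There is a good reason for that. The class of $Q_n$ is in bijection with the set of classes of unitary dual 2-cocycles on $O_n$. Such cocycles on compact groups were introduced by Landstad and Wassermann \cite{Lan92,Was88a}. They are classified for abelian groups, for finite groups \cite{Mov93}, and for $SU_2$, $SU_2\times SU_2$, $SU_3$ and their quotients \cite{Was88b}. Gelaki \cite{Gel26} recently treated the reductive groups whose identity component is a torus. In general, one has to know which groups carry a \emph{nondegenerate} cocycle. Neshveyev and Tuset \cite[Section~1]{NT11} ask whether a connected compact group with this property must be abelian. The algebraic version of the question is due to Etingof and Gelaki \cite[Question~7.2]{EG01} and is recorded as open in \cite{Gel26}.

We answer the question of \cite{NT11} for Lie groups and use the answer to improve the twisting theorem. The bicharacter is replaced by a \emph{twisting datum} $\D=(T,\theta,K,\omega)$ in $\Aut X$. It consists of a torus $T$ with an alternating form $\theta$ on its characters, and of a finite group $K$ preserving them, with a nondegenerate 2-cocycle $\omega$. Our main result, Theorem~\ref{T.main}, states the following for a quantum graph $X$.
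\begin{enumerate}
\item Each datum defines an explicit quantum graph $X_\D$ quantum isomorphic to $X$.
\item Every 2-cocycle twist of $X$ by a compact group of automorphisms has this form.
\item If $X$ has no quantum symmetry, the quantum isomorphism class of $X$ is in bijection with the conjugacy classes of suitably normalized data.
\end{enumerate}
The theorem of \cite{Gro22} is the case of (1) where $X=\Cay(\Gamma,S)$, $T$ is trivial and $K\subset\Gamma$. The substance of our result lies in (2) and (3).

Section~\ref{sec.prelim} translates the problem into the language of ergodic actions. In Section~\ref{sec.factor}, we prove that a compact Lie group with a nondegenerate unitary dual cocycle has abelian identity component. In Section~\ref{sec.data}, we deduce the classification of all unitary dual cocycles on compact Lie groups. We do not treat non-unitary cocycles, nor ergodic actions that fail to have full multiplicity.

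Section~\ref{sec.twist} contains the main theorem. There we also show that the class in (3) is finite if $\Aut X$ has rank at most one and has the cardinality of the continuum otherwise, and we determine which of its members admit a finite-dimensional quantum isomorphism with $X$. Finally, in Section~\ref{sec.cube}, we apply the results to hypercubes, folded hypercubes and halved hypercubes, and we work out the cases of small dimension.

\subsection*{Notation}
Following \cite{Gro22}, we write $*$ for the involution of an algebra and $\dag$ for the adjoint of a map between Hilbert spaces. The letters $G$ and $H$ stand for compact Lie groups, possibly disconnected, and $G^0$ is the identity component. Representations are unitary and finite-dimensional. A torus may be trivial, and its character group $\hat T$ is written additively. The centre of an algebra $B$ is $Z(B)$, and $\Olg(G/H)$ is the algebra of representative functions on $G/H$.

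\section{Quantum graphs and Galois objects}\label{sec.prelim}

\subsection{Quantum graphs}
We use the definitions of \cite{MRV18,Gro22}. A \emph{finite quantum set} is given by a C*-algebra $C(X)=\bigoplus_iM_{n_i}(\C)$ with the trace $\eta^\dag=\sum_in_i\Tr_i$. The associated Hilbert space is $l^2(X)$. We denote the unit by $\eta$ and the multiplication by $m$, so $mm^\dag=\id$. A \emph{quantum graph} $X$ is a finite quantum set with a $*$-preserving operator $A$ on $l^2(X)$ such that $m(A\otimes A)m^\dag=A$. Loops and directed edges are allowed.

An \emph{isomorphism} of quantum graphs is a $*$-isomorphism intertwining the operators $A$. Equivalently, it is a unitary intertwining $m$, $\eta$ and $A$. The automorphisms of $X$ form a compact Lie group $\Aut X$. It is a subgroup of the quantum automorphism group $\Aut^+X$. The latter is the compact matrix quantum group with fundamental representation $u$ on $l^2(X)$ such that the intertwiners between tensor powers of $u$ are generated by $m$, $\eta$, $A$ and their adjoints. We say that $X$ has \emph{no quantum symmetry} if $\Aut^+X=\Aut X$.

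\begin{defn}
Quantum graphs $X$ and $Y$ are \emph{quantum isomorphic} if there is a unitary monoidal equivalence $\Rep\Aut^+X\to\Rep\Aut^+Y$ that sends the data $u,m,\eta,A$ of $X$ to those of $Y$.
\end{defn}

A \emph{fibre functor} will mean a unitary monoidal functor into finite-dimensional Hilbert spaces. The next statement is essentially \cite[Theorem~4.11]{BCE+20}.

\begin{prop}\label{P.functor}
Let $F$ be a fibre functor on $\Rep\Aut^+X$ with $\dim F(u)=\dim u$. Then $F(m)$, $F(\eta)$ and $F(A)$ define a quantum graph $F(X)$ on the Hilbert space $F(u)$, and $\Aut^+F(X)$ is the quantum group associated to $F$ by Tannaka--Krein duality. The assignment $F\mapsto F(X)$ is a bijection from isomorphism classes of such functors to isomorphism classes of quantum graphs quantum isomorphic to $X$.
\end{prop}
\begin{proof}
The maps $F(m)$ and $F(\eta)$ satisfy the axioms of a special $\dag$-Frobenius algebra. So $F(u)$ is a C*-algebra $\bigoplus_iM_{k_i}(\C)$ whose inner product comes from a functional $\sum_i\Tr(Q_i\,\cdot\,)$ with $Q_i>0$ and $\Tr Q_i^{-1}=1$, see \cite{Vic11}. By the Cauchy--Schwarz inequality, $\Tr Q_i\ge k_i^2$, with equality only for $Q_i=k_i1$. Since
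$$\sum_i\Tr Q_i=\eta^\dag\eta=\dim u=\sum_ik_i^2,$$
we obtain a finite quantum set. The conditions on $A$ can be expressed through $m$, $\eta$ and adjoints, so they hold for $F(A)$. The intertwiners of the quantum group associated to $F$ are generated by $F(m)$, $F(\eta)$, $F(A)$. Hence this quantum group is $\Aut^+F(X)$, and $F(X)$ is quantum isomorphic to $X$.

If $Y$ is quantum isomorphic to $X$, we compose the equivalence with the forgetful functor of $\Aut^+Y$ and get $F$ with $F(X)=Y$. Here $\dim F(u)=\eta^\dag\eta=\dim u$. Finally, the tensor powers of an isomorphism $F(X)\to F'(X)$ intertwine the images of the generating morphisms, and hence of all morphisms between tensor powers of $u$. They therefore define an isomorphism $F\to F'$. The converse is clear.
\end{proof}

\subsection{Galois objects}
Let $\alpha$ be an ergodic action of $G$ on a von Neumann algebra $M$. By \cite{HKLS81}, the unique invariant normal state is a faithful trace, which we denote by $\tr$. Moreover, each irreducible representation $\gamma$ occurs in $M$ at most $\dim\gamma$ times. Let $B(\gamma)\subset M$ be its isotypic subspace.

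\begin{defn}
If every $\gamma$ occurs exactly $\dim\gamma$ times, we call the $*$-algebra $B=\bigoplus_\gamma B(\gamma)$ with its action a \emph{Galois object} of $G$. It is \emph{nondegenerate} if $Z(B)=\C1$, that is, if $M$ is a factor.
\end{defn}

For a closed subgroup $H\subset G$ and a Galois object $B$ of $H$, the induced algebra $\Ind_H^GB=(\Olg(G)\otimes B)^H$ is a Galois object of $G$. A class $\omega\in H^2(K,\T)$ of a finite group $K$ is called \emph{nondegenerate} if the twisted group algebra $\C_\omega K$ is a full matrix algebra. We let $K$ act on $\C_\omega K$ by conjugation with the canonical unitaries.

We shall use the following known results, due mostly to Landstad and Wassermann \cite{Lan92,Was88a,Was89}. Proofs can be found in \cite[Theorems~1.1 and~1.4]{NT11} and in the discussion following them.

\begin{thm}\label{T.LW}
Let $G$ be a compact Lie group.
\begin{enumerate}
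\item For a Galois object $B$, the formula $F_B(V)=(B\otimes V)^G$ defines a fibre functor on $\Rep G$, with tensor structure given by the product of $B$. This yields a bijection between isomorphism classes of Galois objects and of fibre functors. Both correspond bijectively to classes of unitary dual 2-cocycles on $G$.
\item Every Galois object is isomorphic to $\Ind_H^GB$ for a closed subgroup $H$ and a nondegenerate Galois object $B$ of $H$. The pair $(H,B)$ is unique up to conjugation in $G$ and isomorphism, and $Z(\Ind_H^GB)=\Olg(G/H)$.
\item For a finite group $K$, the map $\omega\mapsto\C_\omega K$ is a bijection from nondegenerate classes in $H^2(K,\T)$ to isomorphism classes of nondegenerate Galois objects.
\end{enumerate}
\end{thm}

In \cite{NT11}, the tensor structure uses the opposite product, which amounts to replacing $B$ by $B^{\rm op}$. Note that (1) implies $\dim F(V)=\dim V$ for every fibre functor $F$ on $\Rep G$.

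If $C$ is a finite-dimensional $*$-algebra with an action of $G$, then evaluation at the identity gives a $*$-isomorphism, natural in $G$-equivariant linear maps of $C$,
\begin{equation}\label{eq.Frob}
(\Ind_H^GB\otimes C)^G\simeq(B\otimes C)^H.
\end{equation}

\begin{defn}\label{D.twist}
Let $X$ be a quantum graph and $B$ a Galois object of a closed subgroup $H\subset\Aut X$. Composing $F_B$ with the restriction $\Rep\Aut^+X\to\Rep H$ and applying Proposition~\ref{P.functor}, we obtain a quantum graph $X_B$, the \emph{twist} of $X$ by $B$. Its algebra is $(B\otimes C(X))^H$ and its adjacency operator is $\id\otimes A$.
\end{defn}

The quantum group $\Aut^+X_B$ is then the 2-cocycle twist of $\Aut^+X$ by the dual cocycle on $H$ that corresponds to $B$.

\section{Nondegenerate Galois objects}\label{sec.factor}

This section is devoted to the following result.

\begin{thm}\label{T.factor}
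If a compact Lie group $G$ has a nondegenerate Galois object, then $G^0$ is abelian.
\end{thm}

Let us outline the argument. Among the elements of bounded frequency, we pick those that are closest to being central. They form a representation of $G$. If $b$ is close to its highest weight vector, then $|b|$ is about as central as $b$, but its frequency is much lower. This forces $|b|$ to be almost scalar. We thus get a two-dimensional space of almost unitary elements, which cannot exist in a finite von Neumann algebra. The choice of an extremal element is modelled on the geometric proofs of Bieberbach's theorem, and the passage from $b$ to $|b|$ on the diamagnetic inequality.

Throughout the section, $B\subset M$ is a nondegenerate Galois object of $G$. We write $\langle a,b\rangle=\tr(a^*b)$ and $\|b\|_p=\tr(|b|^p)^{1/p}$. Put $G'=[G^0,G^0]$. This is a closed connected normal subgroup of $G$, and $G^0=G'Z(G^0)$. We assume that $G'$ is non-trivial and aim for a contradiction.

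\subsection{Eigenmatrices}
Let $\rho$ be a representation of $G$ on $\C^k$. An \emph{eigenmatrix} of $\rho$ is a unitary $x\in M_k(B)$ satisfying $\alpha_g(x)=x\rho(g)$ for all $g\in G$. We recall the basic properties, which hold in any Galois object.

Suppose first that $\rho$ is irreducible. For intertwiners $v,v'\colon\C^k\to B$, the element $\sum_jv(e_j)v'(e_j)^*$ is invariant, hence scalar. This defines an inner product on the $k$-dimensional space of intertwiners. For an orthonormal basis $(v_i)$, the matrix $x_{ij}=v_i(e_j)$ satisfies $xx^*=1$, so it is unitary because $M$ is finite. It is an eigenmatrix, and its entries form a basis of $B(\rho)$. Taking direct sums and conjugating by scalar unitaries, we get eigenmatrices of all representations. Two eigenmatrices $x,x'$ of $\rho$ differ by a scalar unitary on the left, since $x'x^*$ is invariant.

If $x$ and $x'$ are eigenmatrices of $\rho$ and $\rho'$, then $(x_{ij}x'_{kl})$ is an eigenmatrix of $\rho\otimes\rho'$. The matrix $\bar x=(x_{ij}^*)$ is an eigenmatrix of $\bar\rho$. Indeed, $\bar x\bar x^*$ is invariant, so its entries equal $\sum_j\tr(x_{ij}^*x_{kj})=\delta_{ik}$.

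For $b\in M$, define
$$P_\rho(b)=\sum_{i,j}x_{ij}^*bx_{ij}=(\id\otimes\Tr)\bigl(x^*(b\otimes1)x\bigr).$$
This depends only on the equivalence class of $\rho$ and commutes with $\alpha$. It extends to an operator on $L^2(M)$ of norm at most $\dim\rho$. By the previous paragraph, $P_{\rho\otimes\rho'}=P_{\rho'}P_\rho$ and $P_\rho^\dag=P_{\bar\rho}$.

Fix a faithful representation $U_0$ of $G$ containing the trivial one. Put $U=U_0\otimes\bar U_0$ and $d=\dim U$, and from now on let $x$ be an eigenmatrix of $U$. The operator $P=P_U/d=P_{U_0}^\dag P_{U_0}/d$ satisfies $0\le P\le1$ and $P(1)=1$, and it preserves every $B(\gamma)$. For $b\in M$, put
\begin{equation}\label{eq.energy}
\En(b):=\langle b,(1-P)b\rangle=\frac1{2d}\,\bigl\|x^*(b\otimes1)x-b\otimes1\bigr\|_2^2,
\end{equation}
where the last norm refers to $\tr\otimes\Tr$. The representation $U$ is faithful and self-conjugate, so every irreducible representation occurs in one of its tensor powers. Hence the entries of $x$ generate $B$. By nondegeneracy, an element $b\in B$ with $\En(b)=0$ is scalar.

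\subsection{Almost central elements}
Put $r=\dim G$. Fix an $\operatorname{Ad}G$-invariant inner product on the Lie algebra $\mathfrak g$ and an orthonormal basis $\xi_1,\dots,\xi_r$. Let $\partial_a$ be the derivative of $\alpha$ along $\xi_a$. The Casimir operator $-\sum_a\partial_a^2$ acts on $B(\gamma)$ as a scalar $c(\gamma)\ge0$, which vanishes exactly when $\gamma$ is trivial on $G^0$. For each $t$, only finitely many $\gamma$ have $c(\gamma)\le t$. Define
$$L_t=\bigoplus\{B(\gamma)\mid c(\gamma)\le t,\ \gamma|_{G'}\text{ is non-trivial}\}.$$
Since $G'$ is normal, $L_t$ contains no non-zero $G'$-invariant vector. For $t$ large enough that $L_t\neq0$, put
$$\epsilon(t)=\min\{\En(b)\mid b\in L_t,\ \|b\|_2=1\}.$$
This is the least eigenvalue of $1-P$ on $L_t$. The function $\epsilon$ is non-increasing and, by nondegeneracy, strictly positive.

\begin{lem}\label{L.decay}
There is $\kappa>0$ such that $\epsilon(t)\le t^{-\kappa}$ for all sufficiently large $t$.
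\end{lem}
\begin{proof}
Let $x^{(k)}$ be an eigenmatrix of $U^{\otimes k}$. Letting $y$ and $z$ run over all entries of $x^{(k)}$ and $x^{(l)}$ respectively, put
$$s_{k,l}=d^{-k}\sum_y\langle y,P^ly\rangle=d^{-k-l}\sum_{y,z}\tr(y^*z^*yz).$$
The first expression is real, and the second shows that $\overline{s_{k,l}}=s_{l,k}$. Therefore $s_{k,l}=s_{l,k}$.

The first expression does not change if $x^{(k)}$ is multiplied by scalar unitaries on either side. So we may take $x^{(k)}$ block diagonal. If $m_k(\gamma)$ is the multiplicity of $\gamma$ in $U^{\otimes k}$ and $x^\gamma$ is an eigenmatrix of $\gamma$, we get
\begin{equation}\label{eq.skl}
s_{k,l}=d^{-k}\sum_\gamma m_k(\gamma)\sum_{i,j}\langle x^\gamma_{ij},P^lx^\gamma_{ij}\rangle,
\qquad\text{where }\sum_{i,j}\|x_{ij}^\gamma\|_2^2=\dim\gamma.
\end{equation}
All terms are non-negative. Denote $\phi(g)=d^{-1}\Tr U(g)\in[0,1]$. Keeping only the trivial representation in the formula for $s_{l,k}$, we find $s_{l,k}\ge\int_G\phi^l$.

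Next, we bound $s_{k,l}$ from above. The representations that are trivial on $G'$ contribute to \eqref{eq.skl} at most $d^{-k}$ times the dimension of the space of $G'$-invariant vectors of $U^{\otimes k}$, that is, at most $\int_{G'}\phi^k$. Each $\xi_a$ acts in $U^{\otimes k}$ with norm $O(k)$. So there is a constant $C_0$ such that all the remaining $B(\gamma)$ with $m_k(\gamma)\neq0$ lie in $L_{C_0k^2}$. On this space, $P\le1-\epsilon(C_0k^2)$. Since $\sum_\gamma m_k(\gamma)\dim\gamma=d^k$, we conclude that
\begin{equation}\label{eq.duality}
\int_G\phi^l\le\int_{G'}\phi^k+\exp\bigl(-l\,\epsilon(C_0k^2)\bigr).
\end{equation}

We have $1-\phi(g)=\frac1{2d}\Tr|U(g)-1|^2$. As $U$ is faithful, this function vanishes only at the identity and is comparable to the squared distance from the identity near it. Hence there are constants $c_1,C_1>0$ with
$$\int_G\phi^l\ge c_1l^{-r/2},\qquad\int_{G'}\phi^k\le C_1k^{-\dim G'/2}\le C_1k^{-1/2}.$$
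Choose $l=\lfloor k^{1/(2r)}\rfloor$. For large $k$, inequality \eqref{eq.duality} gives $\exp(-l\,\epsilon(C_0k^2))\ge\frac12c_1k^{-1/4}$, and so $\epsilon(C_0k^2)\le(\log k)/l$. Since $\epsilon$ is non-increasing, the lemma follows for any $\kappa<1/(4r)$.
\end{proof}

\begin{lem}\label{L.scale}
There is a sequence $t_j\to\infty$ such that $\epsilon(t_j)/\epsilon(t_j^{3/4})\to0$.
\end{lem}
\begin{proof}
Otherwise there are $c>0$ and $t_0>1$ such that $\epsilon(t^{4/3})\ge c\,\epsilon(t)$ for all $t\ge t_0$. Iterating and using Lemma~\ref{L.decay}, we get
$$c^j\epsilon(t_0)\le\epsilon\bigl(t_0^{(4/3)^j}\bigr)\le t_0^{-\kappa(4/3)^j}$$
for all large $j$. This is impossible because $\epsilon(t_0)>0$.
\end{proof}

\subsection{Absolute values}
We need the inequality of Araki and Yamagami \cite{AY81}. Its proof in the tracial case is short, so we include it.

\begin{lem}\label{L.AY}
In a von Neumann algebra with a finite trace, $\bigl\||a|-|b|\bigr\|_2\le\sqrt2\,\|a-b\|_2$ for all $a,b$. In particular, $\En(|b|)\le2\En(b)$ for $b\in M$.
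\end{lem}
\begin{proof}
For self-adjoint $h$ and $k$, we have
$$\|h-k\|_2^2-\bigl\||h|-|k|\bigr\|_2^2=4\tr(h_+k_-)+4\tr(h_-k_+)\ge0.$$
Apply this to $h=\bigl(\begin{smallmatrix}0&a^*\\a&0\end{smallmatrix}\bigr)$ and $k=\bigl(\begin{smallmatrix}0&b^*\\b&0\end{smallmatrix}\bigr)$, noting that $|h|=|a|\oplus|a^*|$ and $|k|=|b|\oplus|b^*|$. The last claim follows from \eqref{eq.energy}, since $|x^*(b\otimes1)x|=x^*(|b|\otimes1)x$.
\end{proof}

For $h\in M$, let $h(\gamma)$ be the orthogonal projection of $h$ onto $B(\gamma)$. The next lemma exploits the familiar fact that highest weight vectors have small variance.

\begin{lem}\label{L.coherent}
There is a constant $C$ with the following property. Every $G^0$-irreducible subspace $V\subset L_t$ contains a two-dimensional subspace $V'$ such that
$$\sum_\gamma c(\gamma)\,\bigl\||b|(\gamma)\bigr\|_2^2\le C\sqrt t\qquad\text{for all }b\in V'\text{ with }\|b\|_2=1.$$
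\end{lem}
\begin{proof}
Fix a maximal torus of $G^0$ and a system of positive roots, and let $\delta$ be their sum. We regard weights as real functionals on $\mathfrak g$ vanishing on the orthogonal complement of the Lie algebra of the torus. Let $\lambda$ be the highest weight of $V$. The Casimir operator acts on $V$ as $|\lambda|^2+\langle\lambda,\delta\rangle\le t$, so $|\lambda|\le\sqrt t$. Since $G'$ acts non-trivially on $V$, there is a simple root $\beta$ such that $\lambda-\beta$ is a weight of $V$. Let $V'$ be spanned by unit vectors of weights $\lambda$ and $\lambda-\beta$.

Consider the positive quadratic form $q(b)=\sum_a\|\partial_ab-\im\lambda(\xi_a)b\|_2^2$ on $V$. A unit vector $w$ of weight $\mu$ satisfies $\langle w,\partial_aw\rangle=\im\mu(\xi_a)$, whence
$$q(w)=\bigl(|\lambda|^2+\langle\lambda,\delta\rangle\bigr)-2\langle\lambda,\mu\rangle+|\lambda|^2=\langle\lambda,\delta+2(\lambda-\mu)\rangle.$$
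So the trace of $q$ on $V'$ equals $2\langle\lambda,\delta+\beta\rangle$. It follows that $q(b)\le C_2\sqrt t$ for all unit vectors $b\in V'$, where $C_2$ does not depend on $t$ or $V$.

Let $\Pi$ be the projection onto the sum of finitely many subspaces $B(\gamma)$, and put $g_s=\exp(s\xi_a)$. The absolute value of $e^{-\im s\lambda(\xi_a)}\alpha_{g_s}(b)$ is $\alpha_{g_s}(|b|)$. By Lemma~\ref{L.AY},
$$\bigl\|\alpha_{g_s}(\Pi|b|)-\Pi|b|\bigr\|_2\le\bigl\|\alpha_{g_s}(|b|)-|b|\bigr\|_2\le\sqrt2\,\bigl\|e^{-\im s\lambda(\xi_a)}\alpha_{g_s}(b)-b\bigr\|_2.$$
Dividing by $|s|$ and letting $s\to0$, we obtain $\sum_a\|\partial_a\Pi|b|\|_2^2\le2q(b)$. The left-hand side is an arbitrary finite partial sum of the series in the statement.
\end{proof}

\subsection{Proof of Theorem~\ref{T.factor}}
Let $t$ run through the sequence of Lemma~\ref{L.scale}. The eigenspace of $1-P$ in $L_t$ for the eigenvalue $\epsilon(t)$ is $G$-invariant. Choose a $G^0$-irreducible subspace $V$ of it, and let $V'\subset V$ be given by Lemma~\ref{L.coherent}. We claim that
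\begin{equation}\label{eq.unitary}
\sup\bigl\{\bigl\||b|-1\bigr\|_2\bigm|b\in V',\ \|b\|_2=1\bigr\}\longrightarrow0.
\end{equation}

Take a unit vector $b\in V'$. Write $|b|=h_0+h_1+h_2$, where the three terms collect the components with $c(\gamma)=0$, with $0<c(\gamma)\le t^{3/4}$, and with $c(\gamma)>t^{3/4}$. Lemma~\ref{L.coherent} gives
$$\|h_2\|_2^2\le Ct^{-1/4}.$$
The three terms lie in mutually orthogonal $P$-invariant subspaces. So, by Lemma~\ref{L.AY},
$$\En(h_0)+\En(h_1)\le\En(|b|)\le2\epsilon(t).$$

The centre $Z(G^0)$ acts on $V$ by scalars, so it fixes $|b|$ and all its components. If $\gamma$ is trivial on $G'$, then $|b|(\gamma)$ is fixed by $G'Z(G^0)=G^0$, and hence it vanishes unless $c(\gamma)=0$. Consequently $h_1\in L_{t^{3/4}}$, and
$$\|h_1\|_2^2\le2\epsilon(t)/\epsilon(t^{3/4}).$$
The element $h_0$ belongs to the finite-dimensional space $B^{G^0}$, on which $\En$ vanishes only at the scalars. So there is a constant $C_3$, independent of $t$, with
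$$\bigl\|h_0-\tr(|b|)1\bigr\|_2^2\le C_3\,\epsilon(t).$$
All three bounds tend to zero. Thus $\||b|-\tr(|b|)1\|_2\to0$ uniformly in $b$. As $\||b|\|_2=1$ and $\tr(|b|)\ge0$, this proves \eqref{eq.unitary}.

Now let $v,w$ be an orthonormal basis of $V'$ and put $b_k=(v+\im^kw)/\sqrt2$. By \eqref{eq.unitary}, we have $\|b_k^*b_k-1\|_1\le2\||b_k|-1\|_2\to0$. The polarization identity
$$v^*w=\frac12\sum_{k=0}^3\im^{-k}(b_k^*b_k-1)$$
shows that $\|v^*w\|_1\to0$. On the other hand, $M$ is finite, so $v=u_1|v|$ and $w=u_2|w|$ with unitaries $u_1,u_2$. Using \eqref{eq.unitary} again,
$$\|v^*w-u_1^*u_2\|_1\le\bigl\||v|-1\bigr\|_2+\bigl\||w|-1\bigr\|_2\longrightarrow0.$$
Hence $\|v^*w\|_1\to\|u_1^*u_2\|_1=1$, a contradiction.\qed

\section{Twisting data}\label{sec.data}

By Theorems~\ref{T.LW} and~\ref{T.factor}, it remains to understand groups whose identity component is a torus. Their fibre functors were described in \cite{Gel26} through equivariant module categories. We give an independent description, which separates a continuous part from a finite one and leads to a formula for the twisted graph.

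\subsection{Twisting by a torus}
Let $T$ be a closed normal torus in $H$. By a \emph{form} on $\hat T$, we mean an alternating biadditive map $\theta\colon\hat T\times\hat T\to\R$. Let $C$ be a $*$-algebra with a locally finite action of $H$, and let $C=\bigoplus_{\chi\in\hat T}C_\chi$ be its weight decomposition. For an $H$-invariant form $\theta$, we denote by $C[\theta]$ the same space, with the same involution and action, and with the product
$$a\star b=e^{\pi\im\theta(\chi,\chi')}ab\qquad(a\in C_\chi,\ b\in C_{\chi'}).$$
This is Rieffel's deformation \cite{Rie93}. It is again a $*$-algebra on which $H$ acts by automorphisms, and $C[\theta][\theta']=C[\theta+\theta']$.

\begin{lem}\label{L.theta}
Let $B$ be a Galois object of $H$ and $C$ a finite-dimensional C*-algebra with an action of $H$. Then $B[\theta]$ is a Galois object, $C[\theta]$ is a C*-algebra, and $(B[\theta]\otimes C)^H=(B\otimes C[\theta])^H$ as $*$-algebras.
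\end{lem}
\begin{proof}
An invariant trace takes the same value on $a\star b$ and on $ab$, because $\theta(\chi,-\chi)=0$. So a faithful invariant trace on $B$ or $C$ is also one on the deformed algebra, with the same inner product. In particular, $C[\theta]$ is a C*-algebra. For $a\in B_\chi$, left $\star$-multiplication by $a$ on $L^2(M)$ is the ordinary multiplication composed with a unitary, so it is bounded. These operators generate a von Neumann algebra with an action of $H$ and with the same $L^2$-space as $M$. Its isotypic subspaces are therefore the spaces $B(\gamma)$, and $B[\theta]$ is a Galois object. Finally, invariant elements of $B\otimes C$ lie in $\bigoplus_\chi B_\chi\otimes C_{-\chi}$, and $\theta(-\chi,-\chi')=\theta(\chi,\chi')$.
\end{proof}

Rational forms can be absorbed into finite groups, so forms will matter only modulo $\Q$. To choose representatives, we fix a $\Q$-linear subspace $E\subset\R$ with $\R=\Q\oplus E$.

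\begin{defn}\label{D.datum}
A \emph{twisting datum} in $G$ is a quadruple $\D=(T,\theta,K,\omega)$, where
\begin{itemize}
\item $T\subset G$ is a torus and $\theta$ is a form on $\hat T$,
\item $K\subset G$ is a finite subgroup that normalizes $T$ and preserves $\theta$,
\item $\omega\in H^2(K,\T)$ is nondegenerate.
\end{itemize}
It is \emph{reduced} if $\theta$ takes values in $E$ and $\theta(\chi,\cdot\,)\neq0$ for every $\chi\neq0$. Writing $H=TK$, we define a Galois object of $G$ by
$$B_\D=\Ind_H^G\bigl((\Ind_K^H\C_\omega K)[\theta]\bigr).$$
\end{defn}

The group $G$ acts on twisting data by conjugation and preserves the reduced ones.

\subsection{The classification}

\begin{lem}\label{L.normal}
Suppose that $T=H^0$ is a torus and $B$ is a nondegenerate Galois object of $H$. Then there are an $H$-invariant form $\theta$ with values in $E$ and an integer $N\ge1$ with the following property. For every $\mu\in N\hat T$, there is a unitary $y_\mu\in B_\mu$ such that
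$$y_\mu b=e^{2\pi\im\theta(\mu,\chi)}\,by_\mu\qquad\text{for all }\chi\in\hat T,\ b\in B_\chi.$$
\end{lem}
\begin{proof}
As a representation, $B$ is isomorphic to $\Olg(H)$. So every $B_\chi$ has dimension $[H:T]$, and $B_0$ is a finite-dimensional C*-algebra. Given $\chi$, take a representation of $H$ whose first basis vector has weight $\chi$. The first column of its eigenmatrix consists of elements $a_i\in B_\chi$ with $\sum_ia_i^*a_i=1$.

Let $C=\bigoplus_\mu C_\mu$ be the commutant of $B_0$ in $B$. We use the standard Miyashita action of $\hat T$ on $C$. For $y\in C$, put $\beta_\chi(y)=\sum_ia_i^*ya_i$. If $b\in B_\chi$, then $ba_i^*\in B_0$, so
\begin{equation}\label{eq.beta}
yb=b\,\beta_\chi(y)\qquad(b\in B_\chi).
\end{equation}
This identity determines $\beta_\chi(y)$, as one sees by taking $b=a_i$, multiplying by $a_i^*$ and summing. It follows that $\beta_\chi(y)\in C$, that $\beta_\chi$ is multiplicative, and that $\beta_{\chi+\chi'}=\beta_{\chi'}\beta_\chi$ and $\beta_0=\id$. By its defining formula, $\beta_\chi$ is $*$-preserving and contractive, and it preserves weights. So $\beta$ is an action by isometric $*$-automorphisms preserving each $C_\mu$. It permutes the minimal projections of $C_0=Z(B_0)$. Hence there is $q\ge1$ such that $q\hat T$ acts trivially on $C_0$.

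Let $\Sigma\subset\hat T\times\Hom(\hat T,\T)$ be the set of pairs $(\mu,\psi)$ for which some non-zero $y\in B_\mu$ satisfies $yb=\psi(\chi)by$ for all $\chi$ and all $b\in B_\chi$. In that case, $y^*$ has the same property for $(-\mu,\bar\psi)$. So $y^*y$ is central, hence scalar, and $y$ can be chosen unitary. Therefore $\Sigma$ is a group, and it is clearly $H$-invariant. It has the following properties.
\begin{enumerate}
\item[(a)] If $(\mu,\psi)\in\Sigma$, then $\psi(\mu)=1$. To see this, take $b=y$.
\item[(b)] If $(0,\psi)\in\Sigma$, then $\psi^q=1$. Indeed, $y\in C_0$ and $\beta_\chi(y)=\psi(\chi)y$.
\item[(c)] For every $\mu\in q\hat T$, there is $\psi$ with $(\mu,\psi)\in\Sigma$.
\end{enumerate}
To prove (c), choose a minimal projection $p\in Z(B_0)$ with $pB_\mu\neq0$. By \eqref{eq.beta}, it commutes with $B_\mu$. So $pB_\mu$ is a non-zero bimodule over the matrix algebra $pB_0$. Any such bimodule is a direct sum of copies of $pB_0$, so it contains a non-zero element commuting with $B_0$. Thus $C_\mu\neq0$. The commuting isometries $\beta_\chi$ have a common eigenvector in $C_\mu$, and \eqref{eq.beta} gives (c).

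By (b) and (c), we can define $\sigma(\chi,\chi')=\psi(\chi')^q$, where $(q\chi,\psi)\in\Sigma$. This is an $H$-invariant bicharacter on $\hat T$, and $(q^2\chi,\sigma(\chi,\cdot\,))\in\Sigma$. By (a), $\sigma(\chi,\chi)=1$, so $\sigma(\chi',\chi)=\overline{\sigma(\chi,\chi')}$. Since $\hat T$ is free, we can write $\sigma=e^{2\pi\im\theta_0}$ with $\theta_0$ real and biadditive. Put $N_1=2[H:T]q^2$ and
$$\theta_1(\chi,\chi')=\frac1{N_1}\sum_{h\in H/T}\bigl(\theta_0(h\chi,h\chi')-\theta_0(h\chi',h\chi)\bigr).$$
This is an $H$-invariant form with $e^{2\pi\im N_1\theta_1}=\sigma^{2[H:T]}$. Hence $(\mu,e^{2\pi\im\theta_1(\mu,\cdot)})\in\Sigma$ for all $\mu\in N_1\hat T$. Finally, let $\theta$ be the composition of $\theta_1$ with the projection $\R\to E$ along $\Q$. The form $\theta_1-\theta$ is rational, so we can take for $N$ a multiple of $N_1$ such that $N(\theta_1-\theta)$ is integral.
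\end{proof}

\begin{thm}\label{T.class}
Let $G$ be a compact Lie group. Then $\D\mapsto B_\D$ is a bijection from conjugacy classes of reduced twisting data in $G$ to isomorphism classes of Galois objects of $G$, and hence to classes of unitary dual 2-cocycles on $G$.
\end{thm}
\begin{proof}
Conjugate data clearly give isomorphic objects.

We first prove surjectivity. Any Galois object is of the form $\Ind_H^GB$ with $B$ nondegenerate. By Theorem~\ref{T.factor}, $T=H^0$ is a torus. Take $\theta$ and $N$ from Lemma~\ref{L.normal}. If $\theta(\chi,\cdot\,)=0$, then $y_{N\chi}$ is central in $B$, hence scalar, and so $\chi=0$.

All the elements $y_\mu$ are central in the Galois object $B[-\theta]$. By Theorem~\ref{T.LW}(2), this object is induced from a nondegenerate Galois object of a closed subgroup $K\subset H$, and its centre is $\Olg(H/K)$. Every weight of $T$ on $\Olg(H/K)$ is trivial on one of the finitely many tori $hK^0h^{-1}\subset T$, $h\in H$. All elements of $N\hat T$ occur as weights, and a lattice is not a finite union of subgroups of smaller rank. So $K$ is finite, and $B[-\theta]\simeq\Ind_K^H\C_\omega K$ with $\omega$ nondegenerate. A central element of $B[-\theta]$ of weight zero is also central in $B$. Therefore $\Olg(H/K)^T=\C1$, which means $H=TK$. Thus $\D=(T,\theta,K,\omega)$ is a reduced datum, and $\Ind_H^GB\simeq B_\D$.

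For injectivity, let $\D$ be reduced. Put $H=TK$ and $R=\Ind_K^H\C_\omega K$. The centre of $R$ is $\Olg(T/(T\cap K))$. So it contains a unitary $z_\mu$ of weight $\mu$ for every $\mu$ in a subgroup of finite index in $\hat T$. In $R[\theta]$, the element $z_\mu$ is still unitary, and
\begin{equation}\label{eq.z}
z_\mu\star b=e^{2\pi\im\theta(\mu,\chi)}\,b\star z_\mu\qquad(b\in R_\chi).
\end{equation}
Suppose that a non-zero $b\in R_\chi$ is central in $R[\theta]$. Then $\theta(\mu,\chi)\in\Z\cap E=\{0\}$ for all these $\mu$, so $\chi=0$. In that case, $b\in Z(R)^T=\C1$. As the centre is spanned by weight vectors, $R[\theta]$ is nondegenerate.

Now let $\D'$ be another reduced datum with $B_\D\simeq B_{\D'}$, and mark the objects attached to it by a prime. By the uniqueness in Theorem~\ref{T.LW}(2), we can conjugate $\D'$ so that $H=H'$ and $R[\theta]\simeq R'[\theta']$. In particular, $T=T'$. Identify the two algebras and compute the commutator of $z_\mu$ and $z'_\nu$ from \eqref{eq.z}, once for $\D$ and once for $\D'$. We obtain $\theta(\mu,\nu)-\theta'(\mu,\nu)\in\Z\cap E$ for all $\mu,\nu$ in a subgroup of finite index. So $\theta=\theta'$, and consequently $R\simeq R'$. By Theorem~\ref{T.LW}(2,\,3) applied to $H$, the pairs $(K,\omega)$ and $(K',\omega')$ are conjugate by an element of $H$. This element preserves $T$ and $\theta$.
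\end{proof}

\section{Twisting quantum graphs}\label{sec.twist}

\subsection{The main theorem}

\begin{defn}
Let $X$ be a quantum graph and $\D=(T,\theta,K,\omega)$ a twisting datum in $\Aut X$. We define $X_\D$ by
$$C(X_\D)=\bigl(\C_\omega K\otimes C(X)[\theta]\bigr)^K,\qquad A_\D=(\id\otimes A)|_{C(X_\D)}.$$
\end{defn}

\begin{thm}\label{T.main}
Let $X$ be a quantum graph.
\begin{enumerate}
\item For every twisting datum $\D$ in $\Aut X$, the pair $X_\D$ is a quantum graph quantum isomorphic to $X$. Its quantum automorphism group is the 2-cocycle twist of $\Aut^+X$ by the dual cocycle of $B_\D$.
\item Every twist of $X$ by a Galois object of a closed subgroup of $\Aut X$ is isomorphic to $X_\D$ for some reduced $\D$.
\item Suppose that $X$ has no quantum symmetry. Then every quantum graph quantum isomorphic to $X$ is isomorphic to $X_\D$ for some reduced $\D$. Two reduced data give isomorphic quantum graphs if and only if they are conjugate in $\Aut X$.
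\end{enumerate}
\end{thm}
\begin{proof}
Put $G=\Aut X$, $H=TK$ and $R=\Ind_K^H\C_\omega K$. Using \eqref{eq.Frob}, Lemma~\ref{L.theta}, and \eqref{eq.Frob} once more, we get
$$(B_\D\otimes C(X))^G\simeq(R[\theta]\otimes C(X))^H=(R\otimes C(X)[\theta])^H\simeq C(X_\D).$$
These $*$-isomorphisms commute with $\id\otimes A$. So $X_\D$ is the twist $X_{B_\D}$ of Definition~\ref{D.twist}, and (1) follows from Proposition~\ref{P.functor}.

By \eqref{eq.Frob}, a twist by a Galois object of a subgroup is also the twist by the induced Galois object of $G$. So (2) follows from Theorem~\ref{T.class}.

In (3), we have $\Rep\Aut^+X=\Rep G$, and every fibre functor on this category preserves dimensions. By Proposition~\ref{P.functor} and Theorem~\ref{T.LW}(1), the map $B\mapsto X_B$ is a bijection from isomorphism classes of Galois objects of $G$ to isomorphism classes of quantum graphs quantum isomorphic to $X$. It remains to apply Theorem~\ref{T.class}.
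\end{proof}

\begin{rem}
Part (3) describes the quantum isomorphism class of every quantum graph $Y$ such that $\Aut^+Y$ is monoidally equivalent to a compact group. Indeed, the equivalence followed by the forgetful functor produces a quantum graph $X$ without quantum symmetry in the class of $Y$.
\end{rem}

\begin{rem}
The hypothesis in (3) cannot be dropped. By \cite{BGM+25}, the dual of the alternating group $A_5$ is the quantum automorphism group of some quantum graph $X$. As $A_5$ is perfect, $\Aut X$ is trivial, and there is only one twisting datum. But the fibre functors are classified by $H^2(A_5,\T)=\Z_2$, so the class of $X$ has two members.
\end{rem}

\subsection{Comparison with the earlier constructions}

\begin{ex}
Let $X=\Cay(\Gamma,S)$ with $\Gamma$ finite abelian, and let $\tau_\mu$, $\mu\in\Gamma$, be the characters of $\Gamma$. They form an eigenbasis of $A$. For a bicharacter $\sigma$, let $B$ be spanned by unitaries $\breve\tau_\mu$ with $\breve\tau_\mu\breve\tau_\nu=\bar\sigma(\mu,\nu)\breve\tau_{\mu+\nu}$. Let $\Gamma$ act on $B$ so that the elements $\breve\tau_\mu\otimes\tau_\mu$ are invariant. Then $B$ is a Galois object of $\Gamma$. These elements form a basis of $C(X_B)$, multiply like the $\breve\tau_\mu$, and have the same eigenvalues as the $\tau_\mu$. So $X_B$ is the twisted Cayley graph of \cite[Theorem~5.11]{Gro22}. By Theorem~\ref{T.class} applied to $\Gamma$, it equals $X_\D$ for a datum with $T$ trivial and $K\subset\Gamma$.
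\end{ex}

For $T$ trivial and $K$ arbitrary, we recover the twists by groups of central type from \cite{MRV19}. Let us show that the other reduced data lie outside the finite-dimensional theory of \cite{MRV19,Ver22}. A \emph{finite-dimensional quantum isomorphism} from $X$ to $Y$ is a unitary matrix with entries in some $M_k(\C)$ that intertwines the maps $m,\eta,A$ of $X$ with those of $Y$. If $X$ has no quantum symmetry, the universal $*$-algebra generated by the entries of such a matrix is the Galois object of the corresponding fibre functor, up to passing to the opposite algebra \cite[Section~4]{BCE+20}.

\begin{cor}\label{C.fd}
Let $X$ have no quantum symmetry and let $\D=(T,\theta,K,\omega)$ be reduced. There is a finite-dimensional quantum isomorphism from $X$ to $X_\D$ if and only if $T$ is trivial.
\end{cor}
\begin{proof}
We must decide when $B_\D$ has a unital $*$-homomorphism $f$ into some $M_k(\C)$. Evaluation at the identity maps $B_\D$ onto the nondegenerate Galois object $R[\theta]$ of $H=TK$ from the proof of Theorem~\ref{T.class}. If $T$ is trivial, then $R[\theta]=\C_\omega K$, and we are done.

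Conversely, suppose that $f$ exists. The intersection of the kernels of all $f\circ\alpha_g$ is an invariant proper ideal. Together with $b$, it contains the average $\tr(b^*b)1$ of $b^*b$, so it is zero. Hence $B_\D$ satisfies the standard polynomial identity of degree $2k$. So does its quotient $R[\theta]$, and by multilinearity so does the factor generated by $R[\theta]$. This factor is therefore finite-dimensional, which means that $H$ is finite.
\end{proof}

\subsection{The size of a quantum isomorphism class}

\begin{lem}\label{L.cyclic}
If a finite group $K$ has a nondegenerate class $\omega$, then the order of every cyclic subgroup $L\subset K$ divides $\sqrt{|K|}$. In particular, $|K|\le[K:L]^2$.
\end{lem}
\begin{proof}
Write $\C_\omega K=\End W$. As a left module, this is a sum of $\dim W$ copies of $W$. It is also free of rank $[K:L]$ over $\C_\omega L\simeq\C L$. So each character of $L$ occurs in $W$ with multiplicity $[K:L]/\dim W=\dim W/|L|$, which must be an integer.
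\end{proof}

\begin{cor}\label{C.size}
Let $X$ have no quantum symmetry. If $\Aut X$ has rank at most one, then only finitely many quantum graphs are quantum isomorphic to $X$, up to isomorphism. Otherwise there are continuum many.
\end{cor}
\begin{proof}
Put $G=\Aut X$ and suppose that its rank is at most one. Then $T$ is trivial in every reduced datum, because every form on $\Z$ vanishes. The group $G^0$ is trivial or isomorphic to $\T$, $SU_2$ or $SO_3$. Each finite subgroup of these has a cyclic subgroup of index at most $12$. By Lemma~\ref{L.cyclic}, $|K|\le144\,[G:G^0]^2$. A compact Lie group has only finitely many conjugacy classes of finite subgroups of bounded order, and each $H^2(K,\T)$ is finite.

If the rank is at least two, fix a two-dimensional torus $T\subset G$ and a basis $\chi_1,\chi_2$ of $\hat T$. Each non-zero $\vartheta\in E$ gives a reduced datum with $K$ trivial and $\theta(\chi_1,\chi_2)=\vartheta$. The normalizer of $T$ acts on $\hat T$ through $GL_2(\Z)$, so it changes $\vartheta$ at most by a sign. This gives continuum many classes, and there are only continuum many quantum graphs altogether.
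\end{proof}

\section{Cube-like graphs}\label{sec.cube}

\subsection{Hypercubes and their relatives}
The anticommutative hypercube $\breve Q_n$ is defined on the Clifford algebra $\Cl_n$ with self-adjoint unitary generators $\breve\tau_1,\dots,\breve\tau_n$. Its adjacency operator multiplies a product of $k$ distinct generators by $n-2k$. It is quantum isomorphic to $Q_n$, and $\Aut^+\breve Q_n=O_n$, acting linearly on the generators \cite[Section~7]{Gro22}; this relies on \cite{BBC07}. The same section of \cite{Gro22} shows that the anticommutative version of the folded hypercube $FQ_{n+1}$ has quantum automorphism group $PO_{n+1}$ for $n\neq1,3$. For the halved hypercube $\frac12Q_{n+1}$ with $n$ even, the group is $SO_{n+1}$. So Theorem~\ref{T.main}(3) and Corollary~\ref{C.size} give the following.

\begin{thm}\label{T.cube}
The quantum graphs quantum isomorphic to $Q_n$ are, up to isomorphism, exactly the graphs $(\breve Q_n)_\D$, one for each conjugacy class of reduced twisting data $\D$ in $O_n$. The analogous statement holds for $FQ_{n+1}$, $n\ne1,3$, with the group $PO_{n+1}$, and for $\frac12Q_{n+1}$, $n$ even, with the group $SO_{n+1}$. For $n\ge4$, each of these classes has the cardinality of the continuum.
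\end{thm}

\subsection{Small dimensions}

\begin{prop}
Up to isomorphism, exactly two quantum graphs are quantum isomorphic to the square $Q_2$, and exactly five to the cube $Q_3$.
\end{prop}
\begin{proof}
Both $O_2$ and $O_3$ have rank one, so we count pairs $(K,\omega)$ up to conjugacy. A finite subgroup of $O_2$ has a cyclic subgroup of index at most two. By Lemma~\ref{L.cyclic}, $K$ is trivial or isomorphic to $\Z_2^2$. The latter is unique up to conjugacy and has a unique nondegenerate class.

Now let $K\subset O_3=SO_3\times\{\pm1\}$. Its Sylow subgroups of odd order are cyclic, hence trivial by Lemma~\ref{L.cyclic}. So either $K$ is isomorphic to a 2-subgroup of $SO_3$, or it is the product of such a subgroup with $\{\pm1\}$. The 2-subgroups of $SO_3$ are cyclic or dihedral. Hence $K$ has a cyclic subgroup of index at most four, and $|K|\in\{1,4,16\}$.

If $|K|=4$, then $K\simeq\Z_2^2$, and it is conjugate to a subgroup of index two in the diagonal group $\Z_2^3$. The seven such subgroups form three conjugacy classes: the one inside $SO_3$, the three containing $-1$, and the remaining three. This gives three data.

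If $|K|=16$, then $K$ has no element of order eight. So $K=D_8\times\{\pm1\}$, where $D_8\subset SO_3$ is dihedral of order eight and unique up to conjugacy. A class in $H^2(K,\T)$ is a pair consisting of $\omega_0\in H^2(D_8,\T)=\Z_2$ and a character $\chi$ of $D_8$. Its twisted group algebra is the crossed product of $\C_{\omega_0}D_8$ by the automorphism $u_g\mapsto\chi(g)u_g$ under $\Z_2$. The algebra $\C_{\omega_0}D_8$ has dimension eight, so it is not simple. Hence the crossed product is simple exactly when $\C_{\omega_0}D_8$ has two blocks and they are exchanged. This excludes the trivial $\omega_0$, which gives five blocks. For the non-trivial one, we get $M_2(\C)\oplus M_2(\C)$, whose centre is spanned by $1$ and an element supported on the two rotations of order four. So $\chi$ must take the value $-1$ on these rotations. There are two such characters, and they are conjugate by the rotation through $\pi/4$ about the same axis. This gives one datum, and the total is $1+3+1=5$.
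\end{proof}

\begin{ex}
Let $n=4$, let $T=SO_2\times SO_2$, and let $K$ be trivial. The elements $a_1=(\breve\tau_1+\im\breve\tau_2)/2$ and $a_2=(\breve\tau_3+\im\breve\tau_4)/2$ of $\Cl_4$ have weights $\chi_1,\chi_2$ forming a basis of $\hat T$. Put $\theta(\chi_1,\chi_2)=\vartheta$ and $q=e^{2\pi\im\vartheta}$. In $\Cl_4[\theta]$, omitting the symbol $\star$, we have
$$a_i^2=0,\qquad a_ia_i^*+a_i^*a_i=1,\qquad a_1a_2=-q\,a_2a_1,\qquad a_1a_2^*=-\bar q\,a_2^*a_1.$$
These relations leave at most sixteen independent monomials. They are satisfied by the generators $a_1=e_{12}\otimes1$ and $a_2=\diag(1,-q)\otimes e_{12}$ of $M_2(\C)\otimes M_2(\C)$. So $\Cl_4[\theta]\simeq M_4(\C)$. The adjacency operator is
$$A(b_1b_2)=\bigl(\ell(b_1)+\ell(b_2)\bigr)b_1b_2,\qquad b_i\in\{1,\ a_i,\ a_i^*,\ a_ia_i^*-a_i^*a_i\},$$
where $\ell$ takes the values $2,0,0,-2$ on the listed elements in this order.

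All these quantum graphs on $M_4$ are quantum isomorphic to $Q_4$. For positive $\vartheta\in E$, they are pairwise non-isomorphic. By Corollary~\ref{C.fd}, none of the latter has a finite-dimensional quantum isomorphism with $\breve Q_4$. The graphs $Q_4$ and $\breve Q_4$ are related by a finite-dimensional quantum isomorphism, since one is a twist of the other by a finite group, and such isomorphisms can be composed. So none of these graphs has a finite-dimensional quantum isomorphism with $Q_4$ either.
\end{ex}

\end{document}
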